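\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\nobreak\smallskip}
\newcommand{\num}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\rem}{\par\medskip\noindent{\it Remark.}\ }

\title{Exponents of a plane branch by counting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{exponents, Puiseux pairs, multiplier ideal, Newton polygon}
\subjclass{32S35, 32S40}

\begin{document}
\maketitle

\noindent
Let $(V,0)\subset(\C^2,0)$ be a singular plane branch with reduced
equation $f$ and Milnor number $\mu$. Steenbrink's Hodge filtration [23]
selects a logarithm for each of the $\mu$ eigenvalues of the monodromy.
The resulting rational numbers are the {\it exponents} of $f$. M.~Saito
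[21] expressed them by the Puiseux pairs of $V$, see Theorem (1.5). He
describes the embedded resolution by its Enriques diagram, finds the
multiplicities of the exceptional curves by continued fractions, and
inserts them in Steenbrink's formula for the Hodge numbers.

Other routes are known. One uses splice diagrams, again on the basis of
Steenbrink's formula [18], [22]. Another computes the motivic Milnor
fiber from arc spaces and applies the comparison theorem of Denef and
Loeser [8]. It has a short recursive form [7], which takes the spectrum
of a power of a binomial from [8]. Finally, the exponents less than $1$
are jumping numbers of multiplier ideals [4], [25]. J\"arvilehto [11] and
Naie [17] determined these numbers from the combinatorics of the
resolution. Closest to this note is [6], where the multiplier ideals are
described by one Newton polygon for each step of a toroidal resolution,
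and generators are obtained from generating sequences of valuations.

Here we prove the formula by two elementary lemmas and a count. Let
$y=\eta(x)$ be the Puiseux expansion of $V$. In the variables $x$ and
$y-\eta(x)$, membership in a multiplier ideal can be tested monomial by
monomial, see (3.2). The leading monomial of an element which causes a
jump must belong to Saito's list, because a nonzero root of a polynomial
$Q(z^n)$ has multiplicity at most $\deg Q$, see (4.2). This only bounds
the multiplicity of each exponent from above. But the bounds add up to
$\mu/2$, the number of exponents less than $1$, so they are all attained.

Thus we need neither a description of the resolution, of the link or of
the arc spaces, nor the construction of any element of a multiplier
ideal. From Hodge theory we use the symmetry of the exponents and their
relation (1.3) with multiplier ideals. Both hold for all isolated
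hypersurface singularities and say nothing about Puiseux pairs. The
ingredients of the two lemmas are classical, and are credited where they
occur. What seems to be new is the bound (4.2) and its combination with
the count. In Sect.~5, which is not needed for the main theorem, we
recover Saito's application to the variance of the exponents.

\sect{1. Exponents}

\num{1.1.}
Let $H$ be the first cohomology of the Milnor fiber of $f$, with its
Hodge filtration $F$, and let $H_\lambda$ be the generalized eigenspaces
of the monodromy. With the conventions of [21], the exponents
$0<\alpha_1\le\dots\le\alpha_\mu<2$ are defined by giving $\alpha$ the
multiplicity $\dim\operatorname{Gr}_F^pH_\lambda$, where
$p=\lfloor2-\alpha\rfloor$ and $\lambda=\exp(-2\pi\sqrt{-1}\,\alpha)$.
Put $\chi_f(t)=\sum_it^{\alpha_i}$.

The exponents are invariant under $\alpha\mapsto2-\alpha$, see [23].
Since the link of $V$ is a knot, the Wang sequence gives $H_\lambda=0$
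for $\lambda=1$, see [16, \S8]. So $1$ is not an exponent, and
\begin{equation}\tag{1.1.1}
\#\{i:\alpha_i<1\}=\mu/2.
\end{equation}

\num{1.2. Definition.}
For $\alpha>0$, the {\it multiplier ideal} $J(\alpha)$ consists of the
$h\in\C\{x,y\}$ such that $|h|^2|f|^{-2\alpha}$ is integrable near $0$.
We put $J(\alpha^-)=\bigcap_{0<\beta<\alpha}J(\beta)$.

\num{1.3. Theorem} (Budur [4], extending Varchenko [25]).
{\it For $0<\alpha<1$, the multiplicity of $\alpha$ as an exponent of
$f$ is $\dim_\C J(\alpha^-)/J(\alpha)$.}

\rem
This is the main theorem of [4] in the case of an isolated singularity.
It is stated there in the algebraic setting. It applies to $f$ by finite
determinacy, and because the algebraic and analytic multiplier ideals
agree [14, 9.3.D].

\num{1.4. Definition.}
Let $(k_1,n_1),\dots,(k_g,n_g)$ be the Puiseux pairs of $V$, see (2.1).
Put
$$
w_1=k_1,\qquad w_\nu=w_{\nu-1}n_{\nu-1}n_\nu+k_\nu\ \ (\nu>1),\qquad
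n'_\nu=n_{\nu+1}\cdots n_g\ \ (0\le\nu\le g),
$$
so that $(w_\nu,n_\nu)=1$ and $n'_g=1$. Let $\Lambda$ be the set of
quadruples of integers $(\nu,i,j,r)$ with
$$
1\le\nu\le g,\qquad i,j>0,\qquad \frac i{n_\nu}+\frac j{w_\nu}<1,\qquad
0\le r<n'_\nu.
$$
The {\it value} of such a quadruple is the number
\begin{equation}\tag{1.4.1}
\frac1{n'_\nu}\Bigl(r+\frac i{n_\nu}+\frac j{w_\nu}\Bigr)\in(0,1).
\end{equation}
We denote by $\Lambda(\alpha)$ the set of quadruples of value $\alpha$.

\num{1.5. Theorem} (Saito [21]).
{\it Each $\alpha\in(0,1)$ has multiplicity $|\Lambda(\alpha)|$ as an
exponent of $f$. Hence}
\begin{equation}\tag{1.5.1}
\chi_f(t)=\sum_{0<\alpha<1}|\Lambda(\alpha)|\,(t^\alpha+t^{2-\alpha}).
\end{equation}

\rem
Let $\Phi_g(t)$ be the right hand side of (1.5.1), and put $n=n_g$,
$w=w_g$. The values with $\nu<g$ are the numbers $(\beta+\rho)/n$, where
$0\le\rho<n$ and $\beta$ runs through the values for the first $g-1$
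pairs. Separating these from the values with $\nu=g$ gives the recursive
form of the theorem in [21]:
$$
\Phi_g(t)=\frac{t^{1/w}-t}{1-t^{1/w}}\cdot\frac{t^{1/n}-t}{1-t^{1/n}}
+\frac{1-t}{1-t^{1/n}}
\Bigl(\Phi_{g-1}^{<1}(t^{1/n})+t^{1-1/n}\,\Phi_{g-1}^{>1}(t^{1/n})\Bigr).
$$
Here $\Phi_0=0$, and the superscripts select the terms of degree $<1$
and $>1$.

\sect{2. Puiseux pairs and Newton polygon}

\num{2.1. Definition.}
Choose coordinates such that $x=0$ is transversal to $V$, and let
$y=\eta(x)$ be a Puiseux expansion of $V$. As in [21], the {\it Puiseux
pairs} are the pairs of coprime positive integers $(k_\nu,n_\nu)$, with
$n_\nu>1$, such that the characteristic exponents of $\eta$ are
$$
e_\nu=\frac{k_1}{d_1}+\dots+\frac{k_\nu}{d_\nu},\qquad\text{where }
d_\nu=n_1\cdots n_\nu\quad(1\le\nu\le g).
$$
Put $N=d_g=n'_0$, $d_0=1$, $e_0=0$ and $e_{g+1}=\infty$. Thus
$\eta\in\C\{x^{1/N}\}$, and for $1\le\nu\le g$ we have
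\begin{equation}\tag{2.1.1}
\eta=\xi_\nu+c_\nu x^{e_\nu}+(\text{higher terms}),\qquad
\xi_\nu\in\C[x^{1/d_{\nu-1}}],\quad c_\nu\ne0,
\end{equation}
where $\xi_\nu$ is the sum of the terms of degree less than $e_\nu$. The
definitions give
\begin{equation}\tag{2.1.2}
d_{\nu-1}e_\nu\equiv k_\nu/n_\nu\equiv w_\nu/n_\nu\pmod{\Z}.
\end{equation}

\num{2.2.}
Up to a unit, $f=\prod_{\zeta^N=1}(y-\eta_\zeta)$, where $\eta_\zeta$ is
obtained from $\eta$ by $x^{1/N}\mapsto\zeta x^{1/N}$. Put
$$
o_\zeta=\ord_x(\eta-\eta_\zeta),\qquad
\varphi(s)=\sum_{\zeta^N=1}\min(s,o_\zeta)\quad(s\ge0),
$$
with $o_1=\infty$. So $\varphi$ is the support function of the Newton
polygon of $f(x,\eta+v)$, which is called the polygon of $f$ relative to
the arc $\eta$ in [13].

By (2.1.1--2), we have $o_\zeta=e_\nu$ when
$\zeta^{n'_{\nu-1}}=1\ne\zeta^{n'_\nu}$. Hence $\varphi$ is concave,
$\varphi(0)=0$, and
\begin{equation}\tag{2.2.1}
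\varphi\text{ has slope }n'_\nu\text{ between }e_\nu\text{ and }
e_{\nu+1}\quad(0\le\nu\le g).
\end{equation}
Since $e_\nu-e_{\nu-1}=k_\nu/d_\nu$, the recursion defining $w_\nu$
gives by induction
\begin{equation}\tag{2.2.2}
\varphi(e_\nu)=n'_{\nu-1}w_\nu/d_\nu=n'_\nu w_\nu/d_{\nu-1}
\quad(1\le\nu\le g).
\end{equation}

The next lemma is the classical formula for the Milnor number of a
branch.

\num{2.3. Lemma.}
{\it We have $\mu=\sum_\nu(n_\nu-1)(w_\nu-1)n'_\nu=2|\Lambda|$.}

\begin{proof}
On each branch of $f_y=0$ we have $df=f_x\,dx$. So the intersection
numbers satisfy $(f,f_y)=(f_x,f_y)+(x,f_y)=\mu+N-1$, as in [24].
Computing $(f,f_y)$ on $V$, we get
\begin{equation}\tag{2.3.1}
\mu+N-1=N\sum_{\zeta\ne1}o_\zeta=N(\varphi(e_g)-e_g).
\end{equation}
Put $G_\nu=\varphi(e_\nu)/n'_\nu-e_\nu$. Then $G_0=0$, and (2.2.1--2)
give
$$
G_\nu-G_{\nu-1}=\varphi(e_\nu)\Bigl(\frac1{n'_\nu}-\frac1{n'_{\nu-1}}\Bigr)
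=\frac{(n_\nu-1)w_\nu}{d_\nu}.
$$
Hence $\mu+N-1=NG_g=\sum_\nu(n_\nu-1)w_\nu n'_\nu$. Subtracting
$N-1=\sum_\nu(n_\nu-1)n'_\nu$ proves the first equality. For the second,
consider the pairs with $0<i<n_\nu$ and $0<j<w_\nu$. None has
$i/n_\nu+j/w_\nu=1$, and $(i,j)\mapsto(n_\nu-i,w_\nu-j)$ exchanges those
where this sum is less than $1$ with those where it is greater.
\end{proof}

\sect{3. Integrability}

\num{3.1.}
For $h\in\C\{x,y\}$, write
$$
\tilde h=xv\,h(x,\eta+v)=\sum h_{a,l}\,x^av^l\in\C\{x^{1/N},v\}.
$$
The {\it support} of $h$ is the set of $(a,l)$ with $h_{a,l}\ne0$. Its
elements satisfy $a\ge1$ and $l\ge1$.

\num{3.2. Lemma.}
{\it Let $0<\alpha<1$. Then $h\in J(\alpha)$ if and only if every
$(a,l)$ in the support of $h$ satisfies}
\begin{equation}\tag{3.2.1}
a+ls>\alpha\varphi(s)\quad\text{\it for all }s\ge0.
\end{equation}

\begin{proof}
We pull back the integral by $x=u^N$, and use the coordinates $u$ and
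$v=y-\eta$. Put
$$
W=|v|\prod_{\zeta\ne1}\max(|v|,|x|^{o_\zeta}).
$$
The triangle inequality gives $|f|\le CW$ near $0$, for a constant $C$.
Let $U$ be the set where $\eta$ is a root nearest to $y$. On $U$ we have
$|y-\eta_\zeta|\ge\max(|v|,|\eta-\eta_\zeta|/2)$ for all $\zeta$, so
that $W\le C'|f|$. The images of $U$ under the maps
$(u,y)\mapsto(\zeta u,y)$ cover a neighborhood of $0$, and these maps
preserve $h$, $f$ and the measure. Hence $h\in J(\alpha)$ if and only if
$|h|^2W^{-2\alpha}$ is integrable near $0$ for the pulled back measure.

Put $p=-\log|x|$ and $q=-\log|v|$. Then $W=\exp(-p\,\varphi(q/p))$, and
the measure is a constant times $|xv|^2\,dp\,dq\,d(\arg u)\,d(\arg v)$.
By Parseval's formula, the integral over a small polydisc is a positive
constant times
$$
\sum|h_{a,l}|^2\iint_{p,q>R}\exp(-2L_{a,l})\,dp\,dq,\qquad
L_{a,l}=ap+lq-\alpha p\,\varphi(q/p).
$$
The function $L_{a,l}$ is continuous, piecewise linear and homogeneous
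on the closed quadrant. It is positive on the two boundary rays, since
$a>0$ and $l>\alpha$. If (3.2.1) holds, it is at least a positive
multiple of $p+q$, and the double integral converges. Otherwise it is
bounded above on a strip along an interior ray, and the double integral
diverges.

This shows that the condition is necessary. It is also sufficient,
because $\tilde h$ lies in the ideal of $\C\{u,v\}$ generated by
finitely many of its own monomials.
\end{proof}

\rem
The lemma is an explicit form, for a branch, of the valuative criterion
of Favre and Jonsson [5]; compare also [6]. Estimating such integrals by
the distances between Puiseux roots is a known method, see [19]. The
second half of the proof is the analytic argument for Howald's theorem
on monomial ideals, see [10], [15].

\sect{4. Proof of Theorem (1.5)}

\num{4.1.}
Fix $\alpha\in(0,1)$, and let $h\in J(\alpha^-)\setminus J(\alpha)$. By
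(3.2), every $(a,l)$ in the support of $h$ satisfies
\begin{equation}\tag{4.1.1}
a+ls\ge\alpha\varphi(s)\quad\text{for all }s\ge0,
\end{equation}
and at least one of them gives equality for some $s$. We call these the
{\it boundary points} of $h$. A boundary point is determined by $l$,
because
\begin{equation}\tag{4.1.2}
a=a(l):=\max_{s\ge0}\,(\alpha\varphi(s)-ls).
\end{equation}
Moreover $l<\alpha N$, since $a>0$ and $\varphi(s)\le Ns$. The boundary
point with the largest $l$ will be called the {\it leading point} of $h$.

\num{4.2. Lemma.}
{\it If $(a,l)$ is the leading point of $h$, then $l=i+n_\nu r$ for some
$(\nu,i,j,r)\in\Lambda(\alpha)$.}

\begin{proof}
Since $\alpha n'_g<1\le l<\alpha n'_0$, there is a $\nu$ with
$\alpha n'_\nu\le l<\alpha n'_{\nu-1}$. We drop the index from $n_\nu$,
$n'_\nu$, $w_\nu$, $e_\nu$, $c_\nu$, $\xi_\nu$, and put $d=d_{\nu-1}$.
Define integers $i,r$ and a real number $j$ by
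$$
l=i+nr,\quad 0<i\le n,\qquad \alpha n'=r+\frac in+\frac jw.
$$
Then $j>0$ because $l<\alpha nn'$, and $0\le r<n'$ because $l\ge1$ and
$\alpha<1$. It is enough to prove
\begin{equation}\tag{4.2.1}
j\in\Z\qquad\text{and}\qquad\alpha n'\le r+1.
\end{equation}
Indeed, this gives $i/n+j/w\le1$, and equality is impossible since
$(n,w)=1$.

By (2.2.1), the maximum in (4.1.2) is attained at $s=e$. So
$a+le=\alpha\varphi(e)$. Substitute $y=\xi+zx^e$ in $h$, that is,
$v=(z-c)x^e+(\text{higher terms})$. By (4.1.1) for $s=e$,
\begin{equation}\tag{4.2.2}
h(x,\xi+zx^e)=x^{a-1+(l-1)e}P(z)+(\text{higher terms in }x),
\end{equation}
where
$$
P(z)=\sum_{a'+l'e=\alpha\varphi(e)}h_{a',l'}\,(z-c)^{l'-1}.
$$
The nonzero terms of this sum come from boundary points, so
$\deg P=l-1$. They satisfy $l'\ge\alpha n'$, by (4.1.1) and (2.2.1) for
$s$ slightly larger than $e$. Hence
\begin{equation}\tag{4.2.3}
\ord_{z=c}P\ge\alpha n'-1.
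\end{equation}

The left hand side of (4.2.2) is a power series in $x^{1/d}$ and $zx^e$.
So if $z^m$ occurs in $P$, then
\begin{equation}\tag{4.2.4}
da+(l-1-m)\,de\in\Z.
\end{equation}
Taking $m=l-1$ gives $da\in\Z$. By (2.2.2) and (2.1.2),
$$
da=d\alpha\varphi(e)-l\,de\equiv\alpha n'w-lw/n=j\pmod{\Z},
$$
so $j\in\Z$. Since $de$ has exact denominator $n$, (4.2.4) now shows
that $m\equiv l-1\pmod n$ whenever $z^m$ occurs in $P$. Thus
$$
P(z)=z^{i-1}Q(z^n)\quad\text{with }\deg Q=r.
$$
As $c\ne0$, we get $\ord_{z=c}P\le r$. Together with (4.2.3), this
proves (4.2.1).
\end{proof}

\rem
The shape $z^{i-1}Q(z^n)$ of an edge polynomial is familiar from the
Newton--Puiseux algorithm.

\num{4.3.} {\it Proof of} (1.5).
Impose on $h\in J(\alpha^-)$ one linear condition for each
$(\nu,i,j,r)\in\Lambda(\alpha)$, namely $h_{a(l),l}=0$ for
$l=i+n_\nu r$. By (4.2), a solution can have no leading point, so it
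belongs to $J(\alpha)$. Therefore
$$
\dim_\C J(\alpha^-)/J(\alpha)\le|\Lambda(\alpha)|\qquad(0<\alpha<1).
$$
The left hand sides add up to $\mu/2$ by (1.3) and (1.1.1), and the
right hand sides add up to $\mu/2$ by (2.3). So equality holds for every
$\alpha$. The theorem follows from (1.3) and the symmetry in (1.1).\qed

\sect{5. Variance of exponents}

\num{5.1.}
Let $V_f=\frac1\mu\sum_i(\alpha_i-1)^2$. Hertling [9] conjectured that
$V_f\le(\alpha_\mu-\alpha_1)/12$. Saito [21] deduced this from (1.5),
with strict inequality for $g>1$, and Br\'elivet [2] proved it for all
plane curves. (The analogue in four variables is false, see [1], [12].)
The lattice sum which is estimated in [21, (5.3)] is known exactly [3],
and this turns the inequality into an identity. We claim no novelty for
identities of this kind, see [2].

The least value with $\nu=1$ is $(1+n_1/k_1)/N$. It is smaller than
$1/n'_1$, whereas the values with $\nu>1$ exceed
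$1/n'_{\nu-1}\ge1/n'_1$. Hence
\begin{equation}\tag{5.1.1}
N\alpha_1=1+n_1/k_1,\qquad n'_{\nu-1}\alpha_1<1\quad(\nu>1).
\end{equation}

\num{5.2. Theorem.}
{\it We have
$$
6\mu\Bigl(\frac{\alpha_\mu-\alpha_1}{12}-V_f\Bigr)=
\sum_{\nu=2}^gk_\nu(n'_{\nu-1}-1)
\Bigl(\frac{1-n'_{\nu-1}\alpha_1}{n_\nu}
+\frac1{n'_{\nu-2}w_{\nu-1}w_\nu}\Bigr).
$$
In particular $V_f\le(\alpha_\mu-\alpha_1)/12$, with equality if and
only if $g=1$.}

\begin{proof}
Let $T_\nu=12\sum(1-\alpha)^2$, where $\alpha$ runs through the values of
the quadruples with first entry $\nu$. By (1.5), the left hand side of
the identity is $\mu(1-\alpha_1)-\sum_\nu T_\nu$.

Fix $\nu$, drop the index as in (4.2), and put $m=(n-1)(w-1)$. Let
$\theta$ run through the $m/2$ positive numbers $1-i/n-j/w$ with
$i,j>0$. The integers $nw\theta$ are the gaps of the semigroup generated
by $n$ and $w$. The formulas of [3] and [20] for the sum of the gaps and
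of their squares read
$$
12\sum\theta=m\Bigl(2-\frac1n-\frac1w-\frac1{nw}\Bigr),\qquad
12\sum\theta^2=m\Bigl(1-\frac1n-\frac1w\Bigr).
$$
The numbers $1-\alpha$ are the $(\theta+\rho)/n'$ with $0\le\rho<n'$. So
$$
T_\nu=m\Bigl(2n'-1-\frac1n-\frac1w-\frac{1-1/n'}{nw}\Bigr).
$$
Using $n'_{\nu-1}=nn'_\nu$, we can rewrite this as
\begin{align*}
T_\nu-mn'_\nu={}&\Bigl[nw(n'_\nu-1)-\frac wn(n'_{\nu-1}-1)\Bigr]
+\Bigl[\frac nw\Bigl(1-\frac1{n'_{\nu-1}}\Bigr)
-\frac1{nw}\Bigl(1-\frac1{n'_\nu}\Bigr)\Bigr]\\
&+\Bigl[n'_\nu+\frac1{n'_\nu}-n'_{\nu-1}-\frac1{n'_{\nu-1}}\Bigr].
\end{align*}
We sum over $\nu$ and combine adjacent terms by the recursion for
$w_\nu$. With (2.3) and (5.1.1), this gives
$$
\mu-\sum_{\nu=1}^gT_\nu=\sum_{\nu=1}^g\frac{k_\nu}{n_\nu}(n'_{\nu-1}-1)
+\sum_{\nu=2}^g\frac{k_\nu(n'_{\nu-1}-1)}{n'_{\nu-2}w_{\nu-1}w_\nu}
+(N-1)(1-\alpha_1).
$$
On the other hand, (2.3.1) and (2.2.1) give
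$$
\mu=\sum_{\nu=1}^g\frac{k_\nu}{n_\nu}(n'_{\nu-1}-1)\,n'_{\nu-1}-(N-1).
$$
Subtract $\alpha_1$ times this equation from the preceding one. The term
with $\nu=1$ becomes $(k_1/n_1)(N-1)(1-N\alpha_1)=-(N-1)$, and cancels
the remaining $N-1$. This proves the identity. Its summands are positive
by (5.1.1).
\end{proof}

\begin{thebibliography}{25}

\bibitem{1} E. Becerra, L. Katzarkov and E. Lupercio, A counterexample to
Hertling's variance conjecture, preprint (arXiv:2612.09166).

\bibitem{2} T. Br\'elivet, The Hertling conjecture in dimension 2,
preprint (arXiv:math/0405489).

\bibitem{3} T.C. Brown and P.J.-S. Shiue, A remark related to the
Frobenius problem, Fibonacci Quart. 31 (1993) 32--36.

\bibitem{4} N. Budur, On Hodge spectrum and multiplier ideals, Math. Ann.
327 (2003) 257--270.

\bibitem{5} C. Favre and M. Jonsson, Valuations and multiplier ideals,
J. Amer. Math. Soc. 18 (2005) 655--684.

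\bibitem{6} P.D. Gonz\'alez P\'erez, M. Gonz\'alez Villa, C.R. Guzm\'an
Dur\'an and M. Robredo Buces, Multiplier ideals of plane curve
singularities via Newton polygons, arXiv:2109.13294.

\bibitem{7} M. Gonz\'alez Villa, G. Kennedy and L.J. McEwan, A recursive
formula for the motivic Milnor fiber of a plane curve, arXiv:1610.08487.

\bibitem{8} G. Guibert, Espaces d'arcs et invariants d'Alexander,
Comment. Math. Helv. 77 (2002) 783--820.

\bibitem{9} C. Hertling, Frobenius manifolds and variance of the spectral
numbers, in New Developments in Singularity Theory, Kluwer, 2001,
pp. 235--255.

\bibitem{10} J. Howald, Multiplier ideals of monomial ideals, Trans.
Amer. Math. Soc. 353 (2001) 2665--2671.

\bibitem{11} T. J\"arvilehto, Jumping numbers of a simple complete ideal
in a two-dimensional regular local ring, Mem. Amer. Math. Soc. 214 (2011).

\bibitem{12} S.-J. Jung, I.-K. Kim, M. Saito and Y. Yoon, Some remarks on
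Hertling's conjecture on variance, preprint (arXiv:2612.34914).

\bibitem{13} T.-C. Kuo and A. Parusi\'nski, Newton polygon relative to an
arc, in Real and Complex Singularities (S\~ao Carlos, 1998), Chapman \&
Hall/CRC, 2000, pp. 76--93.

\bibitem{14} R. Lazarsfeld, Positivity in Algebraic Geometry II,
Springer, 2004.

\bibitem{15} J.D. McNeal and Y.E. Zeytuncu, Multiplier ideals and
integral closure of monomial ideals: an analytic approach,
arXiv:1001.4983.

\bibitem{16} J. Milnor, Singular Points of Complex Hypersurfaces, Ann.
Math. Studies 61, Princeton Univ. Press, 1968.

\bibitem{17} D. Naie, Jumping numbers of a unibranch curve on a smooth
surface, Manuscripta Math. 128 (2009) 33--49.

\bibitem{18} A. N\'emethi, On the spectrum of curve singularities, in
Progr. Math. 162, Birkh\"auser, 1998, pp. 93--102.

\bibitem{19} D.H. Phong, E.M. Stein and J. Sturm, On the growth and
stability of real-analytic functions, Amer. J. Math. 121 (1999) 519--554.

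\bibitem{20} \O.J. R\o dseth, A note on Brown and Shiue's paper on a
remark related to the Frobenius problem, Fibonacci Quart. 32 (1994)
407--408.

\bibitem{21} M. Saito, Exponents of an irreducible plane curve
singularity, preprint (arXiv:math/0009133).

\bibitem{22} R. Schrauwen, J. Steenbrink and J. Stevens, Spectral pairs
and the topology of curve singularities, Proc. Symp. Pure Math. 53 (1991)
305--328.

\bibitem{23} J. Steenbrink, Mixed Hodge structure on the vanishing
cohomology, in Real and Complex Singularities (Oslo, 1976), Sijthoff \&
Noordhoff, 1977, pp. 525--563.

\bibitem{24} B. Teissier, Cycles \'evanescents, sections planes et
conditions de Whitney, Ast\'erisque 7--8 (1973) 285--362.

\bibitem{25} A. Varchenko, Asymptotic Hodge structure in the vanishing
cohomology, Math. USSR Izv. 18 (1982).

\end{thebibliography}

\end{document}
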